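\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmksintro}{Remarks}

\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\F{\mathbf{F}}
\newcommand\mcA{\mathcal{A}}
\newcommand\mcB{\mathcal{B}}
\newcommand\mcC{\mathcal{C}}
\newcommand\mcE{\mathcal{E}}
\newcommand\mcF{\mathcal{F}}
\newcommand\mcG{\mathcal{G}}
\newcommand\mcJ{\mathcal{J}}
\newcommand\mcM{\mathcal{M}}
\newcommand\mcO{\mathcal{O}}
\newcommand\mcP{\mathcal{P}}
\newcommand\mcR{\mathcal{R}}
\newcommand\mcS{\mathcal{S}}
\newcommand\mcW{\mathcal{W}}
\newcommand\Fuk{\mathcal{F}uk(\mathbf{L})}
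\newcommand\dFuk{\overrightarrow{\mathcal{F}uk}(\mathbf{L})}
\newcommand\Lc{\mathbf{\Lambda}^{\circ}}

\title{Periodic perturbation data and Legendrian lifts of exact Lagrangians in circular contactizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Petr, which expresses the Koszul dual of the Chekanov-Eliashberg DG-category of Legendrian lifts in $S^1\times P$ in terms of the Fukaya category of their projections to $P$. We pass to the cover $\R\times P$ and change the perturbation data twice, in such a way that the deck transformation always acts strictly. No mapping torus, localization or invariance theorem for Legendrian contact homology is then needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Chekanov \cite{Che02} and Eliashberg \cite{Eli98} associated to a Legendrian submanifold a DG-algebra generated by its Reeb chords. In the contactization $\R\times P$ of a Liouville manifold, this algebra is finitely generated and can be read off from polygons in $P$, see \cite{EES07} and \cite{DR16a}. When the Reeb trajectories are circles, there are infinitely many chords and they are degenerate. This situation was studied by Sabloff \cite{Sab03} in dimension three, and in higher dimension by Blakey, Chanda, Sun and Woodward \cite{BCSW23} and by Kuwagaki, Petr and Shende \cite{KPS24}.

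For lifts of exact Lagrangians to $S^1\times P$, the algebra was determined by Petr in \cite[Theorem B]{Pet25}.\footnote{Our numbering refers to the arXiv version of December 2022.} He identifies its Koszul dual with the mapping torus of an $A_\infty$-autoequivalence coming from the cover $\R\times P$. He then follows this autoequivalence up to homotopy, using a functoriality theorem for Legendrian contact homology, and relates it to the identity by a bimodule map built from the Morse-Bott analysis of \cite{EES09}. Two general theorems on homotopy colimits and localizations complete the argument.

We keep from \cite{Pet25} the passage to the cover and the rectification of the contact form. The rest is replaced by two changes of perturbation data, both of which commute strictly with the deck transformation.
\begin{enumerate}
\item We replace the almost complex structure by domain-dependent ones which are invariant under the Reeb flow wherever the discs go. The discs become polygons in $P$, and the deck transformation becomes the time-one map $\psi$ of a Hamiltonian flow.
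\item We use this flow to move all boundary conditions back to finitely many Lagrangians. The deck transformation then acts only on the labels of the perturbation data. Seidel's proof that the Fukaya category does not depend on these data \cite[paragraph (10a)]{Sei08} can be carried out periodically, and it gives the result.
\end{enumerate}
Here is how the paper is arranged.

\paragraph{Algebra.}
Section \ref{sec algebra} introduces periodic $A_\infty$-categories and proves the elementary comparison lemma that ends both steps.

\paragraph{Chekanov-Eliashberg DG-category.}
In section \ref{sec CE} we describe the setting and pass to the cover. Section \ref{sec moduli} deals with domain-dependent data. We rely there on the local results (bubbling, behavior near a non-degenerate chord, gluing) that underlie the relation $\partial^2=0$. We state them and explain why they apply, but we do not reprove them.

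\paragraph{Legendrian lifts and the Fukaya category.}
Section \ref{sec proof} contains the two steps above. Let $\F=\Z/2\Z$ and $\mcE=\{1,\dots,N\}$. Let $\mathbf{L}=(L(E))_{E\in\mcE}$ be mutually transverse compact connected exact Lagrangians in a Liouville manifold $(P,\lambda)$, and let $f_E$ be primitives of $\lambda_{|L(E)}$ with $0\le f_1<\dots<f_N\le 1/2$. The graphs of the $f_E$ form a family $\Lc$ of Legendrians in $(\R_\theta/\Z\times P,\ \ker(d\theta-\lambda))$. We suppose that $H_1(P)$ is free, that $2c_1(P)=0$, and that the $L(E)$ have vanishing Maslov class.

Write $CE^r_{-*}(\Lc)$ for the Chekanov-Eliashberg DG-category, graded by a trivialization which turns $r$ times along the fiber (see section \ref{subsec setting}). The winding number of a chord around the fiber defines an Adams-grading. Let $E(-)=B(-)^{\#}$ be the graded dual of the bar construction, let $\dFuk$ be the directed subcategory of the Fukaya category $\Fuk$, and let $t_{2r}$ be a variable of degree $2r$ and Adams degree $1$.

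\begin{thmintro}[Petr]
For every integer $r$, the DG-category $CE^r_{-*}(\Lc)$ satisfies Koszul duality, i.e. it is quasi-equivalent to its double Koszul dual. Moreover
\[E\left(CE^r_{-*}(\Lc)\right)\simeq\dFuk\oplus\left(t_{2r}\F[t_{2r}]\otimes\Fuk\right)\]
as augmented Adams-graded $A_\infty$-categories.
\end{thmintro}

\begin{rmksintro}
\begin{enumerate}
\item We normalize $r$ so that the \emph{determinant} of the trivialization turns $r$ times, which gives the degree shift $2r$ used in \cite{Pet25}. If the rotation $e^{2i\pi r\theta}$ is applied to all $n=\frac12\dim P$ complex coordinates, then $r$ has to be replaced by $nr$. Both cases are covered.
\item No result of \cite{Pet25} is used below. In particular we do not need, and do not reprove, its theorems on mapping tori.
\end{enumerate}
\end{rmksintro}

\section{Algebra}\label{sec algebra}

We refer to \cite[chapter 1]{Sei08} for $A_\infty$-categories, and we compose morphisms from left to right. Every integer is written $a=\nu(a)N+\bar a$ with $\bar a\in\mcE$.

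\subsection{Periodic $A_\infty$-categories}

Let $\widetilde\Z=\Z\sqcup\Z'$ be the union of two copies of the ordered set $\Z$, partially ordered by declaring that $a<b'$ when $a\le b$. On $\Z$ and on $\widetilde\Z$, adding $N$ is called the \emph{shift}. A \emph{chain} is a sequence $X_0<\dots<X_d$ with $d\geq1$. Its \emph{span} is the difference between the integers underlying $X_d$ and $X_0$.

\begin{defin}
A \emph{periodic category} on $\Z$ or $\widetilde\Z$ is a non-unital graded $A_\infty$-category $\mcA$ with this set of objects, together with a strict automorphism which induces the shift. We ask that $\mcA(X,Y)$ be finite dimensional, and zero unless $X<Y$. A \emph{quasi-isomorphism} of periodic categories is an $A_\infty$-functor which fixes the objects, commutes strictly with the shift, and is bijective on cohomology.
\end{defin}

A periodic category $\mcA$ on $\Z$ determines an augmented Adams-graded $A_\infty$-category $\mcA^\circ$ with objects $\mcE$. The part of Adams degree $k$ of its augmentation ideal, from $E$ to $E'$, is $\mcA(E,E'+kN)$. Inputs are made composable by shifting them, and strict units are adjoined. Quasi-isomorphisms $\mcA\to\mcB$ correspond to augmented Adams-graded quasi-isomorphisms $\mcA^\circ\to\mcB^\circ$ fixing the objects. Homological perturbation theory respects gradings, so a quasi-isomorphism has a homotopy inverse \cite[Corollary 1.14]{Sei08}. We write $\mcA\simeq\mcB$ when there is one.

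\begin{exa}\label{exa F}
Set $\mcF(a,b):=\Fuk(L(\bar a),L(\bar b))$ for $a<b$, with the operations of $\Fuk$. Then $\mcF$ is periodic and
\[\mcF^\circ=\dFuk\oplus\left(t_0\F[t_0]\otimes\Fuk\right).\]
\end{exa}

\subsection{Comparison of periodic categories}

The first lemma is the usual path object construction.

\begin{lemma}\label{lemma comparison}
Let $\mcW$ be a periodic category on $\widetilde\Z$, and let $\mcA$, $\mcB$ be its restrictions to $\Z$, $\Z'$. Let $e_a\in\mcW(a,a')$, $a\in\Z$, be a shift-invariant family of closed morphisms of degree $0$. Suppose that
\[\mu^2(-,e_b):\mcA(a,b)\to\mcW(a,b')\quad\text{and}\quad\mu^2(e_a,-):\mcB(a,b)\to\mcW(a,b')\]
are quasi-isomorphisms for all $a<b$. Then $\mcA\simeq\mcB$.
\end{lemma}

\begin{proof}
For $a<b$, the morphisms between the cones of $e_a$ and $e_b$, seen as twisted complexes, form the space
\[\mcP(a,b):=\mcA(a,b)\oplus\mcB(a,b)\oplus\mcW(a,b')[-1].\]
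These spaces define a periodic category $\mcP$. Applied to triples $(x_k,y_k,m_k)$, its operation $\mu^d$ has components $\mu(x_1,\dots,x_d)$, $\mu(y_1,\dots,y_d)$ and
\[\sum_{k=1}^d\mu(x_1,\dots,x_{k-1},m_k,y_{k+1},\dots,y_d)+\sum_{k=0}^d\mu(x_1,\dots,x_k,e,y_{k+1},\dots,y_d).\]
The projections $\mcA\leftarrow\mcP\to\mcB$ are therefore strict functors commuting with the shift. Their kernels are the cones of the two maps in the statement, so they are acyclic.
\end{proof}

Let $\mcA_{\le K}$ be the quotient of $\mcA$ by all the spaces $\mcA(a,b)$ with $b-a>K$.

\begin{lemma}\label{lemma limit}
If $\mcA_{\le K}\simeq\mcB_{\le K}$ for every $K$, then $\mcA\simeq\mcB$.
\end{lemma}

\begin{proof}
Up to shift, there are finitely many chains of span at most $K$. Since $\F$ is finite, the quasi-isomorphisms $\mcA_{\le K}\to\mcB_{\le K}$ form a finite set, which is non-empty by assumption. These sets form an inverse system, whose limit is therefore non-empty. An element of the limit is a quasi-isomorphism $\mcA\to\mcB$.
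\end{proof}

\subsection{Koszul duality}

In an Adams-graded category with objects $\mcE$, give the \emph{weight} $kN+E'-E$ to a morphism of Adams degree $k$ from $E$ to $E'$. Graded duals keep sources, targets and Adams degrees. We call an augmented category \emph{connected} if its augmentation ideal lies in positive weights and is finite dimensional in each weight. Every $\mcA^\circ$ is connected. The next lemma is the version with several objects of \cite[Theorem 2.4]{LPWZ08}.

\begin{lemma}\label{lemma Koszul}
If $\mcC$ is connected, then $E(\mcC)$ is connected and $E(E(\mcC))\simeq\mcC$.
\end{lemma}

\begin{proof}
The bar construction $B\mcC$ is finite dimensional in each weight. Hence $E(\mcC)$ is connected, and $E(E(\mcC))$ is the cobar construction $\Omega B\mcC$. For any augmented $A_\infty$-category, the canonical functor $\mcC\to\Omega B\mcC$ is a quasi-isomorphism (see \cite[section 2.2]{EL23}).
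\end{proof}

\section{Chekanov-Eliashberg DG-category of the lifts}\label{sec CE}

\subsection{Setting}\label{subsec setting}

The data are those of \cite[section 4.1]{Pet25}. The form $\alpha=d\theta-\lambda$ is perturbed to $\alpha_H=e^H\alpha$, where $H:P\to\R$ is supported in a fixed compact set and is close to $0$ (Lemma \ref{lemma small} says how close). We assume that $\Lc$ is \emph{chord generic}: its chords are non-degenerate, and no two of them lie on the same Reeb trajectory.

Let $j$ be an almost complex structure on $P$ which is compatible with $-d\lambda$ and, as usual, of contact type at infinity. Its lift to the contact structure is assumed to be regular, so that the differential is defined. The category $CE^r_{-*}(\Lc)$ is freely generated by the chords, with $c$ in degree $1-CZ(c)$, and
\[\partial c_0=\sum\#\mcM(c_0;c_1,\dots,c_d)\;c_1\cdots c_d .\]
Here $\#\mcM$ counts, modulo translation, the rigid discs in the symplectization with one positive puncture at $c_0$ and negative punctures at $c_1,\dots,c_d$. Polygons in $P$ also have their output at the positive end. Reversing the orientation of the domain gives the conventions of \cite{Sei08} for $(P,d\lambda)$.

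As $H_1(P)$ is free, $H^2(P)$ has no torsion and $c_1(P)=0$. Trivializations of $TP$ along a basis of $H_1(P)$ then determine a trivialization $\Theta$ of $\det TP$. We fix gradings of the $L(E)$ with respect to $\Theta$. They serve both for $\Fuk$ and for the chords which join different components. The index $CZ$ is computed in the trivialization $e^{2i\pi r\theta}\Theta$.

Passing from $0$ to $r$ adds $2rk$ to the index of a chord of Adams degree $k$. Thus both sides of the Theorem are obtained from the case $r=0$ by adding $2r$ times the Adams degree to the degree. \emph{From now on $r=0$}, and we write $|c|=CZ(c)$.

\subsection{Lift to $\R\times P$}

Let $V=\R_\theta\times P$, with contact structure $\xi=\ker\alpha$ and deck transformation $\tau(\theta,x)=(\theta+1,x)$. Let $J$ be the lift of $j$ to $\xi$. For $a\in\Z$ we set
\[\Lambda_a:=\{(f_{\bar a}(x)+\nu(a),x)\mid x\in L(\bar a)\},\]
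so that $\tau\Lambda_a=\Lambda_{a+N}$. If $\iota_{X_H}d\lambda=-dH$, the Reeb vector field of $\alpha_{sH}$ is
\[R_s=e^{-sH}\big((1+s\lambda(X_H))\,\partial_\theta+sX_H\big),\qquad 0\le s\le1 .\]
We write $R=R_1$.

\begin{lemma}\label{lemma small}
If $H$ is small in the $C^1$-norm, then for every $s\in[0,1]$ we have $d\theta(R_s)\geq1/2$, and every $R_s$-chord from $\Lambda_a$ to $\Lambda_b$ has $a<b$.
\end{lemma}

\begin{proof}
The inequality is clear, and it excludes $a>b$. A chord from $\Lambda_a$ to itself would give $x,y\in L(\bar a)$ with $f_{\bar a}(y)>f_{\bar a}(x)$ and $\mathrm{dist}(x,y)\le\varepsilon\,(f_{\bar a}(y)-f_{\bar a}(x))$, where $\varepsilon$ tends to $0$ with $H$. For small $\varepsilon$ this is impossible, because $f_{\bar a}$ is Lipschitz.
\end{proof}

This is the smallness that we require of $H$. The absence of chords from $\Lambda_a$ to itself is also used in \cite[section 4.2]{Pet25}.

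Let $\mcA(a,b)$ be generated by the $R$-chords from $\Lambda_a$ to $\Lambda_b$. They are finite in number, being non-degenerate and of bounded length. We set
\begin{equation}\label{eq mu}
\mu^d(c_1,\dots,c_d):=\sum_{c_0}\#\mcM(c_0;c_1,\dots,c_d)\;c_0,
\end{equation}
where we now count $J$-holomorphic discs in $\R_\sigma\times V$.

A disc in $\R\times S^1\times P$ lifts to $\R\times V$, uniquely up to a power of $\tau$. By Lemma \ref{lemma small}, the lift has at least one negative puncture, and the labels of its boundary arcs form a chain. Therefore $\mcA$ is a periodic category on $\Z$, with shift $\tau$, and $\partial$ is dual to the bar differential of $\mcA^\circ$:
\begin{equation}\label{eq CE}
CE^0_{-*}(\Lc)=E(\mcA^\circ).
\end{equation}

\subsection{Rectification of the contact form}

The coordinates below straighten the Reeb flow, as in \cite[section 4.3]{Pet25}. The additional point is the second item.

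\begin{lemma}\label{lemma rectification}
There is a diffeomorphism $(z,\Pi):V\to\R\times P$, equal to the identity outside $\R\times\mathrm{supp}\,H$, with the following properties.
\begin{enumerate}
\item $\alpha_H=dz-\Pi^*\lambda$.
\item $\Pi(\theta+s,x)=\psi^s(\Pi(\theta,x))$, where $(\psi^s)$ is the flow of a Hamiltonian $G$ supported in $\mathrm{supp}\,H$.
\item $L_a:=\Pi(\Lambda_a)$ is an embedded exact Lagrangian, Hamiltonian isotopic to $L(\bar a)$. If $\psi:=\psi^1$, then $L_{a+N}=\psi(L_a)$.
\item The $L_a$ are mutually transverse and have no triple point. For $a<b$, the map $\Pi$ identifies the chords from $\Lambda_a$ to $\Lambda_b$ with the points of $L_a\cap L_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_s^z$ be the flow of $R_s$. Since $d\theta(R_s)\ge1/2$, the map $(z,x)\mapsto\varphi_s^z(0,x)$ is a diffeomorphism. It pulls $\alpha_{sH}$ back to $dz-e^{sH}\lambda$, so $d(e^{sH}\lambda)$ is symplectic. Moser's argument gives an isotopy $g_s$ and functions $k_s$, supported in $\mathrm{supp}\,H$, with $g_0=\mathrm{id}$, $k_0=0$ and $g_s^*(e^{sH}\lambda)=\lambda+dk_s$. Then
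\[\Psi_s(z,x):=\varphi_s^{z+k_s(x)}(0,g_s(x))\]
satisfies $\Psi_s^*\alpha_{sH}=dz-\lambda$ and $\Psi_0=\mathrm{id}$. We take $(z,\Pi):=\Psi_1^{-1}$, and we denote by $\Pi_s$ the $P$-component of $\Psi_s^{-1}$.

The flow of $\partial_\theta$ preserves $\alpha_H$. It therefore permutes the fibers of $\Pi$, which are the Reeb trajectories, and induces a flow $\psi^s$ on $P$. Since $dH(R)=0$, we can write $e^H-1=G\circ\Pi$. Cartan's formula gives $\iota_{\partial_\theta}d\alpha_H=-d(e^H)$, so the generator $Y$ of $\psi^s$ satisfies $\iota_Yd\lambda=dG$.

By Lemma \ref{lemma small}, the exact Lagrangians $\Pi_s(\Lambda_E)$ have no double point. They form an isotopy from $L(E)$ to $L_E$, which is Hamiltonian by exactness. Finally, the last item restates chord genericity together with Lemma \ref{lemma small}.
\end{proof}

We grade $L_a$ by transporting the grading of $L(\bar a)$, first along $\Pi_s(\Lambda_{\bar a})$ and then along $\psi^s$. The trivializations $\Pi_s^*\Theta$ form a homotopy from the one which defines $CZ$ to $\Pi^*\Theta$. The first of them is invariant under $\partial_\theta$, so this homotopy carries the grading of $\Lambda_a$ to that of $L_a$. In the coordinates $(z,\Pi)$, the linearized Reeb flow is the identity. The definition of $CZ$ for the chord over $x\in L_a\cap L_b$ thus becomes
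\[\phi_a(x)-\phi_b(x)+\frac1\pi\sum_k\vartheta_k .\]
Here $\pi\phi_a$ and $\pi\phi_b$ are the phases given by the gradings, and the $\vartheta_k\in(0,\pi)$ are the angles from $T_xL_a$ to $T_xL_b$. This is the Floer degree of $x$ \cite[section 11]{Sei08}.

\section{Moduli spaces}\label{sec moduli}

Fix a Liouville domain $M\subset P$ whose interior contains the $L(E)$ and $\mathrm{supp}\,H$, and such that $j$ is of contact type near $\partial M$ and outside $M$. All almost complex structures below agree there with $j$ or with its lift. By the maximum principle, all curves stay in $M$ or over $M$.

\subsection{Domain-dependent data}

Let $\mcS^{d+1}\to\mcR^{d+1}$ be the universal family of discs with one positive and $d\ge2$ negative boundary punctures, with consistent strip-like ends. For $d=1$ we use the strip, with coordinates $(s,t)$. A chain $X_0<\dots<X_d$ labels the boundary arcs.

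A \emph{consistent family} $(y_p)$, in the sense of \cite[paragraph (9i)]{Sei08}, gives a path $(y_t)_{0\le t\le1}$ for each pair $X<Y$ and a smooth map $p\mapsto y_p$ on $\mcS^{d+1}$ for each longer chain. This map agrees with the appropriate path on each end and each long neck. Over the boundary of $\overline{\mcR}{}^{d+1}$, it extends by the maps given for the subchains.

When the values lie in a convex set or in a space of compatible complex structures, such families are built by induction on $d$. The shift acts freely on chains, so we obtain equivariant families by making one choice in each orbit (compare \cite[paragraph (10b)]{Sei08}).

\begin{defin}\label{def datum}
A \emph{datum} is a consistent family $(J_p)$ of $d\alpha_H$-compatible complex structures on $\xi$, indexed by the chains of $\widetilde\Z$, such that
\begin{enumerate}
\item for each chain, $J_p=J$ outside a compact subset of $\R\times\mathrm{int}\,M$ independent of $p$,
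\item shifting the chain replaces $J_p$ by $\tau_*J_p$,
\item for each pair, $J_t$ does not depend on $t$ near the chords between the two Legendrians, and $J_t=J$ for the pairs $a<a'$.
\end{enumerate}
\end{defin}

Set $\Lambda_{a'}:=\Lambda_a$, and extend $J_p$ to $\R_\sigma\times V$ by $J_p\partial_\sigma=R$. Domain-dependent structures of this kind appear for instance in \cite{HN19} and \cite{NW20}. A \emph{disc} is a fiber $S$ of $\mcS^{d+1}$ together with a map $u:S\to\R\times V$ such that $du\circ i=J_p\circ du$ at every point $p$. It sends the arc labeled $X_k$ to $\R\times\Lambda_{X_k}$ and is asymptotic to chords $c_0,\dots,c_d$.

There is one exception. At a negative puncture labeled $a<a'$, we ask that $u$ extend smoothly, and we record there a formal generator $e_a$ of degree $0$ and action $0$. This puncture is just a boundary marked point, used as a unit as in \cite{Gan13}. A chain has at most one such puncture.

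Write $u=(\sigma,z,w)$ in the coordinates of Lemma \ref{lemma rectification}, and identify $\xi$ with $\Pi^*TP$. The equation for $u$ becomes
\begin{equation}\label{eq CR}
dw\circ i=J_p(u)\circ dw,\qquad d\sigma=(dz-w^*\lambda)\circ i .
\end{equation}
If $T(c)$ is the action of $c$, the energy of $u$ is
\begin{equation}\label{eq energy}
\int u^*d\alpha_H=T(c_0)-\sum_{k\ge1}T(c_k)\ge0,
\end{equation}
and it vanishes only when $w$ is constant. We consider discs modulo translation in $\sigma$, and also in $s$ when $d=1$. The usual index formula \cite[Proposition 3.13]{DR16b} gives the expected dimension $|c_0|-\sum_{k\ge1}|c_k|+d-2$. It remains valid with a marked point, whose position accounts for one parameter.

The linearization of the second equation of \eqref{eq CR} with respect to $\sigma+iz$ is the standard operator $\bar\partial$. It acts on functions which are real on the boundary and converge exponentially to real constants on the ends. We denote it by $D_0$. It has index $1$, and its kernel consists of the real constants. Hence \emph{$D_0$ is onto}.

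\subsection{Confinement of discs}

The following variant of the monotonicity argument \cite{Sik94} controls the non-compact direction of $V$. We use it for both decompositions $V=\R_\zeta\times P$, where $\zeta$ is $\theta$ or $z$. In both cases $\alpha_H$ is invariant under translation in $\zeta$, and $d\zeta(R)\ge1/2$.

\begin{lemma}\label{lemma confinement}
Let $\mcJ$ be a set of compatible complex structures on $\xi$, uniformly bounded over $\R_\zeta\times M$ for a translation-invariant metric. For every $T>0$ there is $\ell>0$ with the following property. Let $u$ be a disc of energy at most $T$, for any family $(J_p)$, whose boundary and asymptotic chords lie in $\{|\zeta|<c\}$. If every $J_p$ agrees with an element of $\mcJ$ on $\{c\le|\zeta|\le c+\ell\}$, then $|\zeta\circ u|<c+\ell$.
\end{lemma}

\begin{proof}
We prove the upper bound, the lower one being symmetric. The letter $\kappa$ stands for various constants depending only on $\mcJ$. For $v=x\partial_\sigma+yR+v_\xi$ and $I\in\mcJ$, we have
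\[d\alpha_H(v,Iv)\ge|v_\xi|^2/\kappa,\qquad(d\sigma\wedge d\zeta)(v,Iv)\ge\tfrac12(x^2+y^2)-\kappa(|x|+|y|)|v_\xi| .\]
Thus a large multiple of $d\alpha_H$, added to $d\sigma\wedge d\zeta$, tames the elements of $\mcJ$ uniformly.

For $h\ge c$, the set $S_h=\{\zeta\circ u\ge h\}$ is compact and does not meet $\partial S$. The function $m(h)=\int_{S_h}u^*d\alpha_H$ is non-increasing and at most $T$. If $h<h'$ are regular values in $[c,c+\ell]$, the integral of $u^*(d\sigma\wedge d\zeta)$ over $S_h\setminus S_{h'}$ vanishes by Stokes' formula. Therefore
\begin{equation}\label{eq area}
\int_{S_h\setminus S_{h'}}|du|^2\le\kappa\,(m(h)-m(h')).
\end{equation}
By the coarea formula, the length $l(h)$ of $u(\partial S_h)$ satisfies $l(h)\le-\kappa\,m'(h)$ almost everywhere.

On the other hand, $\alpha_H$ restricts to the same $1$-form on every $\{h\}\times M$. The integral of a fixed $1$-form over a loop in $M$ is bounded by a constant times the squared length. Hence
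\[m(h)=\int_{\partial S_h}u^*\alpha_H\le\kappa\,l(h)^2 .\]
It follows that $(\sqrt m)'\le-1/\kappa$ almost everywhere on $\{m>0\}\cap[c,c+\ell]$. Take $\ell=\kappa\sqrt T+1$. Then $m$ vanishes on $[c+\ell-1,c+\ell]$, and by \eqref{eq area} the function $\zeta\circ u$ attains no regular value inside this interval. Since $S$ is connected, Sard's theorem gives $\zeta\circ u<c+\ell$.
\end{proof}

\subsection{The $A_\infty$-category of a datum}

We use three standard facts about an autonomous cylindrical almost complex structure, over a compact region.
\begin{enumerate}
\item[(a)] If there is a non-constant plane of finite Hofer energy, then there is a closed Reeb orbit. If there is such a half-plane with boundary on $\R\times\Lambda$, then there is a closed orbit or a chord of $\Lambda$. See \cite{Hof93} and \cite{Abb14}.
\item[(b)] A holomorphic strip of small energy which stays near the trivial strip over a non-degenerate chord approaches it exponentially with the distance to the extremities of its domain. See \cite{BEHWZ03} and \cite{Abb14}.
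\item[(c)] Two regular rigid discs, with a positive and a negative puncture at the same non-degenerate chord, are the limit of exactly one end of a one-dimensional moduli space. This end is obtained by pregluing and Newton iteration. See \cite{Ekh08}.
\end{enumerate}

\begin{prop}\label{prop datum}
Suppose that a regular datum is given on a shift-invariant set of chains, which contains all pairs and is closed under taking subchains. Then it extends to a regular datum on all chains, and formula \eqref{eq mu}, with $\mu^1(e_a)=0$, defines a periodic category on $\widetilde\Z$. The same holds if we keep only the chains of span at most $K$.
\end{prop}

\begin{proof}
\emph{Transversality.} We argue by induction on $d\ge2$, with one chain in each orbit. As in \cite[paragraph (9k)]{Sei08}, we extend the datum consistently and perturb it on an open subset of $\mcS^{d+1}$ which avoids the ends and the necks. We choose this subset to meet the boundary of every fiber, and we perturb over a compact neighborhood of the Legendrians. By the Sard-Smale theorem, it is enough to show that the linearization at a disc $u$, including the variations of the datum, has no cokernel.

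Suppose that $w$ is not constant. By unique continuation, there is an open set $U\subset S$, close to $\partial S$, on which $dw\ne0$ and on which we may perturb. Pairing an element $\eta$ of the cokernel with the variations of $J_p$ shows that its $\xi$-component vanishes on $U$. A section $v$ of $\xi$ supported in $U$ changes the second equation of \eqref{eq CR} by $d\lambda(v,dw)\circ i$, whose value at a point is arbitrary. So the other component of $\eta$ also vanishes on $U$, and $\eta=0$ by unique continuation.

Suppose that $w$ is constant. There are no triple points, so the chain is $a<a'<b'$ or $a<b<b'$. The domain is a strip with a marked point, $z$ is harmonic, and $u$ is a trivial strip. The linearization is triangular, with $D_0$ as one diagonal block. The other block is a Cauchy-Riemann operator of index $0$ for maps to the fixed symplectic vector space $T_wP$, with constant transverse Lagrangian boundary conditions. An element of its kernel has zero energy by Stokes' formula, so this block is invertible. Thus $u$ is regular.

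\emph{Compactness.} Take a sequence of discs with fixed asymptotics. By the first item of Definition \ref{def datum} and Lemma \ref{lemma confinement} with $\zeta=\theta$, they stay over a compact subset of $V$. Their Hofer energy is bounded in terms of $T(c_0)$, by Stokes' formula. We may assume that the domains converge in $\overline{\mcR}{}^{d+1}$, and we give them metrics which are standard on the necks and on the ends asymptotic to chords.

The derivatives are then uniformly bounded. Otherwise rescaling would produce a plane, or a half-plane with boundary on a single $\R\times\Lambda_a$, which is holomorphic for a single $J_p$. This is excluded by (a) and Lemma \ref{lemma small}. After translations in $\sigma$, a subsequence therefore converges on compact subsets of each component of the limit domain.

On an end or a neck, the equation is invariant under translation in $s$. By \eqref{eq energy}, the energy of a non-trivial strip is bounded away from $0$, so only finitely many of them split off. Between them, all local limits have zero energy and are trivial strips. The discs thus stay near a single chord, where the datum is autonomous by the third item of Definition \ref{def datum}, and (b) applies.

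The limit is a tree of discs, each with one positive puncture, which solve the equations given for subchains. If it has $q$ components, their dimensions add up to the initial dimension minus $q-1$. By regularity, the moduli spaces of dimension $0$ are finite, and those of dimension $1$ can only degenerate into two rigid discs.

\emph{Gluing.} Preglue two such discs along a neck of length $\rho$. By consistency, the datum on the glued surface agrees with theirs on the neck, and converges to theirs elsewhere as $\rho\to\infty$. The interpolation takes place near the chord, where the datum is autonomous and the two discs converge exponentially. Hence the error term tends to $0$, and the surjectivity of the two linearizations gives a uniformly bounded right inverse, exactly as in (c). The broken configuration is therefore the limit of exactly one end.

Counting the ends of the one-dimensional moduli spaces gives the $A_\infty$-relations. Periodicity comes from the second item of Definition \ref{def datum}. Finally, the whole argument for a given chain involves only its subchains, which proves the last sentence.
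\end{proof}

\section{Legendrian lifts and the Fukaya category}\label{sec proof}

We fix a consistent family $(\beta(p))$ of real numbers, indexed by the chains $a_0<\dots<a_d$ of $\Z$, such that
\begin{itemize}
\item $\beta=\nu(a_k)$ on the arc labeled $a_k$, and $\beta=(1-t)\nu(a)+t\nu(b)$ for a pair $a<b$,
\item shifting the chain replaces $\beta$ by $\beta+1$.
\end{itemize}
Such a family exists because these conditions are convex. It is bounded for each chain.

\subsection{Projection to $P$}

Choose a consistent family $(j_p)$ of compatible almost complex structures on $P$, indexed by the chains of $\Z$, such that shifting the chain replaces $j_p$ by $\psi_*j_p$. For a pair $a<b$, we take $j_t$ independent of $t$ near $L_a\cap L_b$.

For a generic choice, the moduli spaces of $j_p$-holomorphic polygons with boundary on $L_{a_0},\dots,L_{a_d}$ are regular. For strips this follows from \cite{FHS95}, since a non-constant strip leaves every small neighborhood of $L_a\cap L_b$. For $d\ge2$ it suffices to perturb $j_p$, because there are no triple points and hence no constant polygons. As in \cite[section 9]{Sei08}, counting rigid polygons defines a periodic category $\mcO$, where $\mcO(a,b)$ is generated by $L_a\cap L_b$ and the shift acts by $\psi$.

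For an autonomous structure, the following lemma is due to Dimitroglou Rizell \cite[Theorem 2.1]{DR16a}.

\begin{lemma}\label{lemma lift}
The discs for the family $(\Pi^*j_p)$ are regular. Modulo translation in $\sigma$, the map $u\mapsto w$ identifies them with the $j_p$-holomorphic polygons.
\end{lemma}

\begin{proof}
The first equation of \eqref{eq CR} now says that $w$ is a polygon. Given $w$, the second one is solvable if and only if
\[d(dz\circ i)=d(w^*\lambda\circ i).\]
This is a Poisson equation for $z$. The boundary values of $z$ are prescribed by $w$, since $\Lambda_a$ is a graph over $L_a$. On the ends, $w$ converges exponentially, and the Dirichlet Laplacian has a spectral gap. So there is a unique bounded solution, and on an end corresponding to a chord $c$ it converges exponentially to $z(c(0))+T(c)t$. Then $\sigma$ is determined up to a constant, and $\sigma-T(c)s$ converges on this end.

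The linearization of \eqref{eq CR} is triangular. Its diagonal blocks are $D_0$ and the linearization at the polygon $w$, and both are onto.
\end{proof}

\subsection{Change of almost complex structure}

\begin{prop}\label{prop A O}
We have $\mcA\simeq\mcO$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma limit}, we may fix $K$ and consider only chains of span at most $K$.

We first turn $(\Pi^*j_p)$ into a datum without changing its discs. Up to shift, we can assume $1\le a_0\le N$. This leaves finitely many chains, and the corresponding $\Pi^*j_p$ are uniformly bounded for a $z$-invariant metric. Lemma \ref{lemma confinement} with $\zeta=z$ provides a slab $Z=\{|z|\le c+\ell\}\cap\Pi^{-1}(M)$ such that every family which agrees with $(\Pi^*j_p)$ on $Z$ has all its discs over the interior of $Z$.

Since $Z$ is compact, there is $C$ such that $|\theta-\beta(p)|\le C$ on $Z$ for all these chains. Let $\chi:\R\to[0,1]$ be compactly supported and equal to $1$ on $[-C,C]$. At each point of $V$, join $J$ to $\Pi^*j_p$ by the geodesic segment in the symmetric space of compatible complex structures, and let $J'_p$ be the point of this segment with parameter $\chi(\theta-\beta(p))$.

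The family $(J'_p)$ is consistent and equivariant, because $(j_p)$ and $(\beta(p))$ are. It satisfies the other conditions of Definition \ref{def datum} by construction. By the choice of $Z$ and Lemma \ref{lemma lift}, it is regular and its discs compute $\mcO_{\le K}$.

Now use $J$ for the chains in $\Z$ and for the pairs $a<b'$, and use $(J'_p)$ for the chains in $\Z'$. Proposition \ref{prop datum} gives a periodic category $\mcW$ on $\widetilde\Z$ which restricts to $\mcA_{\le K}$ and to $\mcO_{\le K}$.

Let $c$ be a chord from $\Lambda_a$ to $\Lambda_b$. By \eqref{eq energy}, a disc contributing to $\mu^2(c,e_b)$ or to $\mu^2(e_a,c)$ either has an output of action greater than $T(c)$, or is the trivial strip over $c$. The latter contributes exactly once. The maps $\mu^2(-,e_b)$ and $\mu^2(e_a,-)$ are thus triangular with $1$ on the diagonal, so they are isomorphisms. Lemma \ref{lemma comparison} gives $\mcA_{\le K}\simeq\mcO_{\le K}$.
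\end{proof}

\subsection{Change of perturbation data}

\begin{prop}\label{prop O F}
We have $\mcO\simeq\mcF$, where $\mcF$ is the periodic category of Example \ref{exa F}.
\end{prop}

\begin{proof}
Let $w$ be a map with boundary on $L_{a_0},\dots,L_{a_d}$, and set
\[v(p):=\psi^{-\beta(p)}(w(p)).\]
Then $v$ has boundary on $L_{\bar a_0},\dots,L_{\bar a_d}$. If $Y$ is the generator of $\psi^s$, we have $dw=D\psi^\beta(dv+Y\otimes d\beta)$. So $w$ is $j_p$-holomorphic if and only if
\begin{equation}\label{eq Floer}
(dv+Y\otimes d\beta)^{0,1}=0\quad\text{with respect to }(\psi^{\beta(p)})^*j_p .
\end{equation}
This change of unknown preserves regularity and degrees.

The form $d\beta$ vanishes along the boundary and equals $(\nu(b)-\nu(a))\,dt$ on an end labeled $a<b$. Hence \eqref{eq Floer} is Floer's equation for consistent regular perturbation data in the sense of \cite[sections 8 and 9]{Sei08}, with weighted Hamiltonian terms as in \cite{AS10}. Shifting the chain replaces $(\beta,j_p)$ by $(\beta+1,\psi_*j_p)$, so it leaves the boundary conditions and equation \eqref{eq Floer} \emph{unchanged}.

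We now build a Fukaya category $\mcG$ with set of objects $\widetilde\Z$, where $a$ is a copy of $L_{\bar a}$ and $a'$ is a copy of $L(\bar a)$. We choose its Floer and perturbation data as follows.
\begin{enumerate}
\item On the chains in $\Z$, we take the data of \eqref{eq Floer}.
\item On the chains $a_0'<\dots<a_d'$, we take the data which define $\Fuk$ for $L(\bar a_0),\dots,L(\bar a_d)$.
\item On the other finite sequences of objects, we choose consistent regular data by induction on the length, once in each orbit of the shift.
\end{enumerate}
The first two classes are shift-invariant and closed under taking subchains, so the induction of \cite[paragraphs (9i) and (9k)]{Sei08} goes through. The shift does not change any data, and therefore it is a strict automorphism of $\mcG$.

The cohomological category of $\mcG$ is the Donaldson-Fukaya category of its objects. In this category, graded Lagrangians related by a graded Hamiltonian isotopy are isomorphic \cite[sections 8 and 12]{Sei08}. By Lemma \ref{lemma rectification}, there is thus for each $E\in\mcE$ a closed morphism $e_E\in\mcG(E,E')$ of degree $0$ which is invertible in cohomology. We define the other $e_a$ by shifting. Composition with $e_a$, on either side, is a quasi-isomorphism.

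Let $\mcW\subset\mcG$ be the subcategory of morphisms $X\to Y$ with $X<Y$. It is periodic, its restrictions to $\Z$ and $\Z'$ are $\mcO$ and $\mcF$, and Lemma \ref{lemma comparison} applies.
\end{proof}

\subsection{Proof of the main result}

As explained in section \ref{subsec setting}, we may assume $r=0$. By \eqref{eq CE} and Lemma \ref{lemma Koszul}, the category $CE^0_{-*}(\Lc)=E(\mcA^\circ)$ is connected. Applying the same lemma to it shows that it satisfies Koszul duality. Lemma \ref{lemma Koszul}, Propositions \ref{prop A O} and \ref{prop O F}, and Example \ref{exa F} then give
\[E\left(CE^0_{-*}(\Lc)\right)=E(E(\mcA^\circ))\simeq\mcA^\circ\simeq\mcO^\circ\simeq\mcF^\circ=\dFuk\oplus\left(t_0\F[t_0]\otimes\Fuk\right).\]
All these quasi-equivalences preserve the augmentations and the Adams-gradings. \qed

\end{document}
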